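\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\bb{{\mathbf b}}

\numberwithin{equation}{section}
\newtheorem{Theorem} {Theorem} [section]
\newtheorem{Proposition} [Theorem] {Proposition}
\newtheorem{Lemma} [Theorem] {Lemma}
\newtheorem{Corollary} [Theorem] {Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Minimal Obstructions to Latin Transversals]
{Minimal Obstructions to Latin Transversals in Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\ldots,a_k$ be distinct elements of an abelian group $G$, and
let $b_1,\ldots,b_k\in G$ take $m$ different values. Suppose that no
permutation $\pi$ makes the products $a_ib_{\pi(i)}$ distinct, and that
the configuration is minimal with this property. We prove that the $a_i$
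lie in one coset, and the $b_i$ lie in one coset, of a subgroup of order
at most $k+m-2$. The bound is attained for every $k\ge2$. It follows
that a square submatrix of the Cayley table of any abelian group has a
Latin transversal unless it contains a Latin square of order two. It also
follows that the hypothesis $k<p$ in the
Dasgupta-K\'arolyi-Serra-Szegedy conjecture, where $p$ is the least prime
divisor of $|G|$, can be relaxed to $k\le(p^2+1)/2$ as long as
$\{a_1,\ldots,a_k\}$ contains no coset of a subgroup of prime order; we
prove this in all finite nilpotent groups. The proofs rest on a
topological splitting theorem for arbitrary arrays.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are written multiplicatively, with identity $e$.
Given distinct elements $a_1,\ldots,a_k$ and arbitrary elements
$b_1,\ldots,b_k$ of a group, one asks for a permutation $\pi\in S_k$ for
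which the $k$ products $a_ib_{\pi(i)}$ are distinct. The first result on
this problem dates from 1952.

\begin{Theorem}{\rm (M. Hall \cite{hall})}\label{hall}
Let $H=\{a_1,\ldots,a_n\}$ be an abelian group of order $n$. A sequence
$b_1,\ldots,b_n$ in $H$ has a rearrangement making the products
$a_ib_{\pi(i)}$ distinct exactly when $b_1\cdots b_n=e$.
\end{Theorem}

In 1999, H. S. Snevily \cite{snevily} conjectured that in an abelian
group of odd order the permutation always exists when the $b_i$ are
distinct as well. N. Alon settled the case of prime order, where he could
also allow repetitions.

\begin{Theorem}{\rm (Alon \cite{alon})}\label{alon}
In a group of prime order $p$, the required permutation exists for all
distinct $a_1,\ldots,a_k$ and all $b_1,\ldots,b_k$, provided that $k<p$.
\end{Theorem}

S. Dasgupta, G. K\'arolyi, O. Serra and B. Szegedy \cite{das} proved
Snevily's conjecture for cyclic groups of odd order, and B. Arsovski
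obtained the general case.

\begin{Theorem}{\rm (Arsovski \cite{ars})}\label{ars}
In an abelian group of odd order, the required permutation exists for all
distinct $a_1,\ldots,a_k$ and all distinct $b_1,\ldots,b_k$.
\end{Theorem}

For a finite group $G$ with $|G|>1$, let $p(G)$ denote the least prime
divisor of $|G|$. The DKSS conjecture \cite{das} asserts that
Theorem~\ref{alon} remains true in every finite abelian group $G$ when
$k<p(G)$. After work of W. D. Gao and D. J. Wang \cite{gao}, it was
proved for abelian $p$-groups by T. Feng, Z.-W. Sun and Q. Xiang
\cite{fsx}, who introduced an approach through exterior algebras and
characters. In 2026, Z.-W. Sun and L. Zhao \cite{sz} extended the result
of \cite{fsx} to all finite $p$-groups, and Y. Hao and B. Ning \cite{hn}
proved the DKSS conjecture in full.

The hypotheses ``$|G|$ is odd'' and ``$k<p(G)$'' serve the same purpose:
each of them rules out the counterexamples supplied by
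Theorem~\ref{hall}. Both do so crudely, by restricting the whole group
rather than the given elements. This leaves the question of what can go
wrong when they are dropped. For distinct $b_i$ and sufficiently large
$k$, A. M\"uyesser and A. Pokrovskiy \cite{mp} answered it completely by
probabilistic methods. For repeated $b_i$ and $k\ge p(G)$, the results
known to us concern special sets $\{a_1,\ldots,a_k\}$, such as subgroups
\cite{hall} and progressions \cite{ks}. In this paper we study the
question for all $k$, by locating the minimal counterexamples. We need
some terminology.

\begin{Definition}\label{def}
A {\it $k$-pair} in a group $G$ is a pair $(A,\bb)$ in which
$A=\{a_1,\ldots,a_k\}$ is a $k$-subset of $G$ and $\bb=(b_1,\ldots,b_k)$
is a sequence in $G$, where $k\ge1$. We call $k$ its {\it size}. The pair
is {\it matchable} if $a_1b_{\pi(1)},\ldots,a_kb_{\pi(k)}$ are distinct
for some $\pi\in S_k$. A {\it subpair} consists of a nonempty subset of
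$A$ and a subsequence of $\bb$ of the same length. The pair is
{\it critical} if it is not matchable but all its subpairs of smaller
size are. It is a {\it Hall pair} if $G$ has an abelian subgroup $H$ of
order $k$ such that
$$A=a_1H,\qquad b_1,\ldots,b_k\in Hb_1
\qquad\mbox{and}\qquad\prod_{j=1}^k b_jb_1^{-1}\ne e.$$
\end{Definition}

By Theorem~\ref{hall}, a Hall pair is never matchable. Every pair that is
not matchable has a critical subpair. Our main result says that a
critical pair fills more than half of a coset of a finite subgroup,
whatever the ambient group may be.

\begin{Theorem}\label{main}
Let $G$ be any abelian group, and let $(A,\bb)$ be a critical $k$-pair in
$G$ in which $\bb$ has $m$ distinct terms. Then $G$ has a finite subgroup
$H$ such that $A\subseteq a_1H$, $\,b_1,\ldots,b_k\in b_1H$ and
\begin{equation}\label{window}
k\le |H|\le k+m-2.
\end{equation}
Moreover, if $(A,\bb)$ is not a Hall pair, then $|H|$ is composite and
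$|H|\ge k+2$.
\end{Theorem}

Thus the critical $k$-pairs of all abelian groups already occur, up to
translation, in the groups of order at most $2k-2$. The upper bound in
\eqref{window} is attained for every $k\ge2$ (see Remark~\ref{sharp}).

Our first consequence extends Theorem~\ref{ars} to every abelian group.

\begin{Corollary}\label{cor-sets}
Let $A=\{a_1,\ldots,a_k\}$ and $B=\{b_1,\ldots,b_k\}$ be $k$-subsets of
any abelian group. If no element of order two lies in both $AA^{-1}$ and
$BB^{-1}$, then $a_1b_{\pi(1)},\ldots,a_kb_{\pi(k)}$ are distinct for
some $\pi\in S_k$.
\end{Corollary}

Equivalently, the Latin square of order two is the only minimal square
submatrix of an abelian Cayley table that has no Latin transversal. For
sufficiently large $k$, Corollary~\ref{cor-sets} also follows from
\cite{mp}.

For repeated elements, the range of the DKSS conjecture can be enlarged
from linear to quadratic in $p(G)$. Write $q(G)$ for the least composite
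divisor of $|G|$, with $q(G)=\infty$ if $|G|$ is prime. Note that
$q(G)\ge p(G)^2$.

\begin{Theorem}\label{quad}
Let $G$ be a finite nilpotent group with $|G|>1$, and let $(A,\bb)$ be a
$k$-pair in $G$ in which $\bb$ has $m$ distinct terms. Suppose that
$$k+m\le q(G)+1,$$
as is the case whenever $k\le(p(G)^2+1)/2$. Then $(A,\bb)$ is matchable
unless it has a Hall subpair of prime size. In particular, it is
matchable if $A$ contains no left coset of a subgroup of prime order, or
if $|G|$ is odd and $b_1,\ldots,b_k$ are distinct.
\end{Theorem}

A set of size $k<p(G)$ is too small to contain such a coset. Hence
Theorem~\ref{quad} includes the theorems of Hao and Ning and of Sun and
Zhao quoted above, neither of which is used in its proof. There are also
consequences in which $k$ is not restricted at all.

\begin{Corollary}\label{cor-anyk}
Let $(A,\bb)$ be a $k$-pair without Hall subpairs in an abelian group
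$G$. Then $(A,\bb)$ is matchable under either of the following
conditions.

{\rm (i)} The sequence $\bb$ has at most three distinct terms.

{\rm (ii)} We have $|A\cap gH|\le(|H|+1)/2$ for every $g\in G$ and every
finite subgroup $H$ of composite order.
\end{Corollary}

Our method involves no characters or polynomials, and its central step
does not involve a group. A {\it Latin transversal} of a $k\times k$
array is a set of $k$ cells, no two of which share a row, a column or an
entry. Call the array {\it critical} if it has no Latin transversal while
each of its smaller square subarrays has one.

\begin{Theorem}\label{array}
A critical $k\times k$ array with $m$ distinct columns has at most
$k+m-2$ distinct entries. In particular, a square array has a Latin
transversal if, for every $j$, each of its $j\times j$ subarrays has at
least $2j-1$ distinct entries.
\end{Theorem}

Two limitations should be stated. First, a pair with a Hall subpair may
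still be matchable, as the Cayley table of the Klein four-group shows. So
our criteria determine when a pair is matchable {\it together with all
its subpairs}; for the pair alone they are only sufficient. Secondly, we
have not been able to exclude the last alternative in Theorem~\ref{main},
although we expect that it never occurs.

\begin{Conjecture}\label{conj}
Every critical pair in an abelian group is a Hall pair.
\end{Conjecture}

By Theorem~\ref{main} and Corollary~\ref{cor-sets}, it remains to treat
$k$-pairs in groups of composite order $n$ with $k+2\le n\le k+m-2$ and
$m<k$.

Deducing the existence of a transversal from the connectivity of a
simplicial complex is the method of R. Aharoni and P. Haxell \cite{ah};
see also L. Lov\'asz's matroid version of Sperner's lemma \cite{lovasz}.
Estimating connectivity through deletions and links is standard as well
(cf.\ \cite{bjorner,mesh}). What is new here is the complex. Its vertices
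are all the proper subarrays instead of the cells alone, and this allows
us to work with a single count of entries.

In Section 2 we construct this complex and prove a splitting proposition.
Section 3 contains the proofs of Theorems~\ref{array} and~\ref{main}, and
Section 4 those of Theorem~\ref{quad} and the two corollaries.

\section{A Splitting Proposition Motivated by Sperner's Lemma}

We begin with the facts from topology that we need; a convenient
reference is \cite{bjorner}. We do not distinguish between a finite
simplicial complex and its geometric realization. For $j\ge-1$, a complex
$X$ is {\it $j$-connected} if it is nonempty and, for $0\le i\le j$,
every continuous map from the sphere $S^i$ to $X$ extends continuously
over the ball bounded by $S^i$. A cone is $j$-connected for all $j$.

\smallskip

(T1) The join of $n\ge1$ nonempty finite discrete sets is
$(n-2)$-connected.

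(T2) Let $j\ge0$. If a complex is the union of two $j$-connected
subcomplexes whose intersection is $(j-1)$-connected, then it is
$j$-connected.

(T3) If a continuous map from a convex polytope of positive dimension to
itself fixes every point of the relative boundary, then it is surjective.

\smallskip

\noindent The last statement is a form of the no-retraction theorem.

Let $R$ and $C$ be nonempty finite sets, and let $L$ be any function on
$R\times C$. We regard $L$ as an array and call its values {\it symbols}.
A {\it box} is a set $F=U\times V$ with $\emptyset\ne U\subseteq R$ and
$\emptyset\ne V\subseteq C$. It is {\it proper} if $F\ne R\times C$, and
it is a {\it cell} if $|F|=1$. We write $L(F)$ for the set of symbols
occurring in $F$. Two boxes $E$ and $F$ are {\it compatible} if
$$E\subseteq F,\quad\mbox{or}\quad F\subseteq E,\quad\mbox{or}\quad
L(E)\cap L(F)=\emptyset.$$
For a family $\mathcal F$ of boxes, let $X(\mathcal F)$ be the simplicial
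complex with vertex set $\mathcal F$ whose simplices are the sets of
pairwise compatible members of $\mathcal F$. We say that $\mathcal F$ is
{\it closed} if every cell contained in a member of $\mathcal F$ is
itself a member of $\mathcal F$.

\begin{Lemma}\label{lem-conn}
Let $\mathcal F$ be a nonempty closed family of boxes, and let $n$ be the
number of symbols occurring in its members. Then $X(\mathcal F)$ is
$(n-2)$-connected.
\end{Lemma}

\noindent{\it Proof}. For $n=1$ the assertion is only that
$X(\mathcal F)$ is nonempty. Fix $n\ge2$. We use induction on the number
of members of $\mathcal F$ that are not cells.

Suppose first that all members are cells. Two different cells are
compatible exactly when their symbols differ. So $X(\mathcal F)$ is the
join of $n$ nonempty discrete sets, one for each symbol, and (T1)
applies.

Otherwise, choose $F\in\mathcal F$ with $|F|$ as large as possible. Then
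$F$ is not a cell, and no other member of $\mathcal F$ contains it. Put
\begin{align*}
\mathcal F_1&=\mathcal F\setminus\{F\},\\
\mathcal F_2&=\{E\in\mathcal F_1:\ E\subseteq F\ \mbox{or}\
L(E)\cap L(F)=\emptyset\}.
\end{align*}
Thus $\mathcal F_2$ consists of the members of $\mathcal F_1$ that are
compatible with $F$. The family $\mathcal F_1$ is closed because $F$ is
not a cell. The family $\mathcal F_2$ is closed because each of its two
defining conditions passes from a box to the cells of that box.

We claim that all $n$ symbols occur in members of $\mathcal F_2$. A
symbol in $L(F)$ occurs in a cell of $F$, and this cell lies in
$\mathcal F_2$. Any other one of the $n$ symbols occurs in some cell
$E\in\mathcal F$; then $L(E)\cap L(F)=\emptyset$, so again
$E\in\mathcal F_2$. This proves the claim. By the induction hypothesis,
both $X(\mathcal F_1)$ and $X(\mathcal F_2)$ are $(n-2)$-connected.

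Now $X(\mathcal F)$ is the union of $X(\mathcal F_1)$ and the cone over
$X(\mathcal F_2)$ with apex $F$, and these two subcomplexes intersect in
$X(\mathcal F_2)$. An application of (T2) finishes the induction. \qed

\medskip

Lemma~\ref{lem-conn} yields the following proposition, on which all our
results depend.

\begin{Proposition}\label{prop}
Let $L$ be an array on $R\times C$ with $|R||C|>1$ and
$$|L(R\times C)|\ge|R|+|C|-1.$$
Let $\lambda_u\ (u\in R)$ and $\mu_v\ (v\in C)$ be positive integers with
$\sum_u\lambda_u=\sum_v\mu_v$. Then there are proper boxes
$F_1,\ldots,F_t$ and nonnegative integers $x_{uv}$ $(u\in R,\ v\in C)$
with the following properties.

{\rm (i)} The sets $L(F_1),\ldots,L(F_t)$ are pairwise disjoint.

{\rm (ii)} We have $x_{uv}=0$ unless $(u,v)\in F_1\cup\cdots\cup F_t$.

{\rm (iii)} We have $\sum_vx_{uv}=\lambda_u$ for all $u\in R$, and
$\sum_ux_{uv}=\mu_v$ for all $v\in C$.
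\end{Proposition}

\noindent{\it Proof}. Let $\varepsilon_u\ (u\in R)$ and
$\eta_v\ (v\in C)$ be the standard bases of $\mathbb R^R$ and
$\mathbb R^C$, and let $P$ be the convex hull of all the points
$(\varepsilon_u,\eta_v)$. This polytope is the product of two simplices,
and its dimension is $d=|R|+|C|-2\ge1$. Its nonempty faces correspond to
the boxes, with inclusions preserved: the face corresponding to $F$ has
the vertices $(\varepsilon_u,\eta_v)$ with $(u,v)\in F$, and its
barycentre is
$$z_F=\frac1{|F|}\sum_{(u,v)\in F}(\varepsilon_u,\eta_v).$$

Let $\mathcal F$ be the family of all proper boxes, and write
$X=X(\mathcal F)$. Since $|R||C|>1$, every cell is proper. Hence
$\mathcal F$ is closed, and at least $d+1$ symbols occur in its members.
By Lemma~\ref{lem-conn}, the complex $X$ is $(d-1)$-connected.

Let $f:X\to P$ be the map that sends each vertex $F$ to $z_F$ and is
affine on each simplex. Nested boxes are compatible, so the chains of
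proper boxes form a subcomplex $Y$ of $X$. The map $f$ carries $Y$
isomorphically onto the barycentric subdivision of the relative boundary
$\partial P$. In particular, $f|_Y:Y\to\partial P$ is a homeomorphism.
Since $P$ is a $d$-dimensional ball and $X$ is $(d-1)$-connected, the
inverse of $f|_Y$ extends to a continuous map $g:P\to X$. Then $f\circ g$
fixes $\partial P$ pointwise, so it is surjective by (T3). Therefore $f$
is surjective.

Put $k=\sum_u\lambda_u$. The point
$\frac1k(\sum_u\lambda_u\varepsilon_u,\sum_v\mu_v\eta_v)$ belongs to $P$.
So there are a simplex $\tau$ of $X$ and real numbers $\theta_F\ge0$
$(F\in\tau)$ such that
\begin{equation}\label{hit}
\bigg(\sum_{u\in R}\lambda_u\varepsilon_u,\ \sum_{v\in C}\mu_v\eta_v\bigg)
=k\sum_{F\in\tau}\theta_Fz_F.
\end{equation}
Let $F_1,\ldots,F_t$ be the members of $\tau$ that are maximal under
inclusion. Any two of them are compatible but not nested, which gives
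(i). Every member of $\tau$ is contained in one of them. Hence, by
\eqref{hit}, the nonnegative real numbers
$$x_{uv}=k\sum_{\substack{F\in\tau\\ (u,v)\in F}}\frac{\theta_F}{|F|}$$
satisfy (ii) and (iii).

Finally, once the variables required to vanish in (ii) are removed, the
coefficient matrix of the system (iii) is the incidence matrix of a
bipartite graph. Such a matrix is totally unimodular (see
\cite[Chap.~19]{schrijver}). As the system has integer right-hand sides
and a nonnegative real solution, it has a nonnegative integer solution.
\qed

\section{Proofs of Theorems \ref{array} and \ref{main}}

We write $[k]=\{1,\ldots,k\}$. The next lemma applies
Proposition~\ref{prop} to any array obtained from a critical one by
merging rows, columns and entries.

\begin{Lemma}\label{lem-merge}
Let $M=(M_{ij})_{1\le i,j\le k}$ be a critical array. Let $\rho:[k]\to R$
and $\kappa:[k]\to C$ be surjections with $|R||C|>1$, and let $L$ be an
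array on $R\times C$ such that
\begin{equation}\label{merge}
M_{ij}=M_{i'j'}\ \Longrightarrow\
L(\rho(i),\kappa(j))=L(\rho(i'),\kappa(j')).
\end{equation}
Then $|L(R\times C)|\le|R|+|C|-2$.
\end{Lemma}

\noindent{\it Proof}. Suppose not. Apply Proposition~\ref{prop} with
$\lambda_u=|\rho^{-1}(u)|$ and $\mu_v=|\kappa^{-1}(v)|$ to obtain
$F_1,\ldots,F_t$ and the integers $x_{uv}$. By (iii), there is a
permutation $\sigma\in S_k$ such that, for each $(u,v)$, exactly $x_{uv}$
indices $i$ satisfy $\rho(i)=u$ and $\kappa(\sigma(i))=v$. Define
$$I_s=\{i\in[k]:\ (\rho(i),\kappa(\sigma(i)))\in F_s\}
\qquad(1\le s\le t).$$
These sets are pairwise disjoint by (i), and they cover $[k]$ by (ii).
None of them equals $[k]$, because $\rho$ and $\kappa$ are surjective and
each $F_s$ is a proper box.

For each nonempty $I_s$, let $M_s$ be the square subarray of $M$ with
rows $I_s$ and columns $\sigma(I_s)$. It is smaller than $M$, so it has a
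Latin transversal. Since $F_s$ is a box, we have
$(\rho(i),\kappa(j))\in F_s$ for all $i\in I_s$ and all
$j\in\sigma(I_s)$. It now follows from (i) and \eqref{merge} that $M_s$
and $M_{s'}$ have no entry in common when $s\ne s'$. The row sets of
these subarrays partition $[k]$, and so do their column sets. Hence the
union of their Latin transversals is a Latin transversal of $M$, a
contradiction. \qed

\medskip

\noindent\textsl{Proof of Theorem \ref{array}.} Let $M$ be a critical
$k\times k$ array; necessarily $k\ge2$. Take $R=[k]$ and let $\rho$ be
the identity. Let $C$ be the set of the $m$ distinct columns of $M$, let
$\kappa(j)$ be the $j$th column, and let $L(i,v)$ be the $i$th entry of
the column $v$. Lemma~\ref{lem-merge} shows that $M$ has at most $k+m-2$
distinct entries.

A square array without a Latin transversal has a critical $j\times j$
subarray for some $j$, and this subarray has at most $2j-2$ distinct
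entries. This proves the second assertion. \qed

\medskip

We now turn to groups. For a $k$-pair $(A,\bb)$ we let
$B=\{b_1,\ldots,b_k\}$, so that $m=|B|$. The pair is critical if and only
if the array $(a_ib_j)_{1\le i,j\le k}$ is critical. Replacing each $a_i$
by $a_1^{-1}a_i$ and each $b_j$ by $b_jb_1^{-1}$ does not change which
entries of this array coincide, nor whether the pair is a Hall pair. So
we may always assume that the pair is {\it normalized}, meaning that
$a_1=b_1=e$.

\begin{Lemma}{\rm (Kneser \cite{kneser}; see also
\cite[Theorem 5.5]{tv})}\label{lem-kneser}
Let $S$ and $T$ be nonempty finite subsets of an abelian group $Q$, and
let $K=\{g\in Q:\ gST=ST\}$. Then $|ST|\ge|SK|+|TK|-|K|$.
\end{Lemma}

\begin{Lemma}\label{lem-quot}
Let $(A,\bb)$ be a normalized critical $k$-pair in an arbitrary group,
and let $H$ be the subgroup generated by $A\cup B$. If $\varphi$ is a
homomorphism from $H$ onto a nontrivial abelian group $Q$, then $Q$ is
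finite and $|Q|\le k+m-2$.
\end{Lemma}

\noindent{\it Proof}. Let $\psi$ be any homomorphism defined on $H$. Take
$R=\psi(A)$, $C=\psi(B)$, $\rho(i)=\psi(a_i)$, $\kappa(j)=\psi(b_j)$ and
$L(u,v)=uv$. Then \eqref{merge} holds for $M_{ij}=a_ib_j$. Both $R$ and
$C$ contain the identity, and together they generate $\psi(H)$. So
$|R||C|>1$ unless $\psi(H)$ is trivial. By Lemma~\ref{lem-merge},
\begin{equation}\label{deficient}
|\psi(A)\psi(B)|\le|\psi(A)|+|\psi(B)|-2
\quad\mbox{whenever}\ \psi(H)\ \mbox{is nontrivial}.
\end{equation}

Put $S=\varphi(A)$ and $T=\varphi(B)$, and let $K$ be as in
Lemma~\ref{lem-kneser}. As $e\in ST$, we have $K\subseteq ST$; in
particular $K$ is finite. Let $\psi$ be the composite of $\varphi$ with
the natural map $Q\to Q/K$. Dividing the inequality of
Lemma~\ref{lem-kneser} by $|K|$, we get
$$|\psi(A)\psi(B)|\ge|\psi(A)|+|\psi(B)|-1.$$
In view of \eqref{deficient}, the group $\psi(H)=Q/K$ must be trivial.
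Hence $Q=K=ST$. Applying \eqref{deficient} to $\varphi$ itself, we
conclude that
$$|Q|=|ST|\le|S|+|T|-2\le k+m-2.$$
This proves the lemma. \qed

\medskip

\noindent\textsl{Proof of Theorem \ref{main}.} We may assume that
$(A,\bb)$ is normalized. Let $H$ be the subgroup generated by $A\cup B$.
It is nontrivial since $k\ge2$. By Lemma~\ref{lem-quot}, applied to the
identity map of $H$, the group $H$ is finite and $|H|\le k+m-2$. Since
$A\subseteq H$, we obtain \eqref{window}. For the last assertion we
distinguish three cases.

\medskip

{\it Case} 1. $|H|=k$.

Here $A=H$. As the pair is not matchable, Theorem~\ref{hall} gives
$b_1\cdots b_k\ne e$. Thus $(A,\bb)$ is a Hall pair.

\medskip

{\it Case} 2. $|H|=k+1$.

Let $a$ be the only element of $H\setminus A$, and put
$b_{k+1}=(b_1\cdots b_k)^{-1}$. By Theorem~\ref{hall}, the elements of
$H$ can be listed as $h_1,\ldots,h_{k+1}$ in such a way that the products
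$h_jb_j$ are distinct. Multiplying every $h_j$ by $ah_{k+1}^{-1}$, we may
assume that $h_{k+1}=a$. Then $\{h_1,\ldots,h_k\}=A$, so $(A,\bb)$ is
matchable. Hence this case does not occur.

\medskip

{\it Case} 3. $|H|\ge k+2$.

If $|H|$ were prime, then $(A,\bb)$ would be matchable by
Theorem~\ref{alon}. So $|H|$ is composite.

\medskip

This completes the proof of Theorem~\ref{main}. \qed

\begin{Remark}\label{sharp}
Let $H=\langle g\rangle$ be cyclic of order $k\ge2$, and take $A=H$ and
$\bb=(e,\ldots,e,g)$. This is a Hall pair. It is also critical: a
nonempty proper subset $A'$ of $H$ contains an element $a$ with
$ag\notin A'$, and we may pair $a$ with $g$ (if $g$ occurs in the
subsequence) and all other elements of $A'$ with $e$. Here $m=2$ and
$|H|=k+m-2$. So the upper bounds in Theorems~\ref{main} and~\ref{array}
are attained for every $k\ge2$.
\end{Remark}

\section{Proofs of Theorem \ref{quad} and Corollaries \ref{cor-sets}
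and \ref{cor-anyk}}

\noindent\textsl{Proof of Theorem \ref{quad}.} Suppose that $(A,\bb)$ is
not matchable. Passing to a subpair increases neither $k$ nor $m$. So it
suffices to show that if $(A,\bb)$ is critical and normalized, then it is
a Hall pair of prime size.

Let $H$ be the subgroup generated by $A\cup B$, and let $H'$ be its
commutator subgroup. As $H$ is nilpotent and nontrivial, $H/H'$ is
nontrivial. By Lemma~\ref{lem-quot},
$$|H/H'|\le k+m-2<q(G).$$
Since $|H/H'|$ divides $|G|$, it must be a prime $p$. In a finite
nilpotent group the commutator subgroup lies in the Frattini subgroup, so
an element whose image generates $H/H'$ also generates $H$. Thus $H$ is
cyclic, $H'$ is trivial, and $|H|=p$. Theorem~\ref{alon} now forces
$k=p$, that is, $A=H$. By Theorem~\ref{hall} we have
$b_1\cdots b_k\ne e$. Hence $(A,\bb)$ is a Hall pair of size $p$.

It remains to check the two special cases. The first member of a Hall
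pair of prime size is a left coset of a subgroup of prime order, which
settles the first case. In the second case, a Hall subpair would have odd
size and distinct terms $b_j$. The elements $b_jb_1^{-1}$ in
Definition~\ref{def} would then run through an abelian group of odd
order, so their product would be $e$. This is impossible for a Hall
pair. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor-sets}}. Suppose that no
suitable permutation exists. Then there is a critical subpair, formed by
subsets $A'\subseteq A$ and $B'\subseteq B$ of some size $\ell$. By
Theorem~\ref{main}, each of $A'$ and $B'$ lies in a coset of a finite
subgroup $H$ with $|H|\le2\ell-2$. If $|H|$ were odd, then
Theorem~\ref{ars}, applied to translates of $A'$ and $B'$ inside $H$,
would show that this subpair is matchable. So $H$ contains an element $t$
of order two.

A coset of $H$ is the union of $|H|/2<\ell$ cosets of $\{e,t\}$.
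Therefore $A'$ contains two elements with quotient $t$, and so does $B'$.
Thus $t\in AA^{-1}\cap BB^{-1}$, contrary to the hypothesis. \qed

\medskip

\noindent{\it Proof of Corollary \ref{cor-anyk}}. Suppose that $(A,\bb)$
is not matchable. Let $(A',\bb')$ be a critical subpair, let $k'$ be its
size, and let $m'$ be the number of distinct terms of $\bb'$. By
hypothesis this is not a Hall pair. So, by Theorem~\ref{main}, the set
$A'$ lies in a coset $gH$ of a finite subgroup of composite order with
$$k'+2\le|H|\le k'+m'-2.$$
It follows that $m'\ge4$, so (i) fails. As $m'\le k'$, it also follows
that $|A\cap gH|\ge k'\ge(|H|+2)/2$, so (ii) fails. \qed

\begin{thebibliography}{99}

\bibitem{ah} R. Aharoni and P. Haxell, {\it Hall's theorem for
hypergraphs}, J. Graph Theory {\bf 35} (2000), 83--88.

\bibitem{alon} N. Alon, {\it Additive Latin transversals}, Israel J.
Math. {\bf 117} (2000), 125--130.

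\bibitem{ars} B. Arsovski, {\it A proof of Snevily's conjecture}, Israel
J. Math. {\bf 182} (2011), 505--508.

\bibitem{bjorner} A. Bj\"orner, {\it Topological methods}, in: Handbook
of Combinatorics, Vol.~2, Elsevier, Amsterdam, 1995, pp.~1819--1872.

\bibitem{das} S. Dasgupta, G. K\'arolyi, O. Serra and B. Szegedy,
{\it Transversals of additive Latin squares}, Israel J. Math. {\bf 126}
(2001), 17--28.

\bibitem{fsx} T. Feng, Z.-W. Sun and Q. Xiang, {\it Exterior algebras and
two conjectures on finite abelian groups}, Israel J. Math. {\bf 182}
(2011), 425--437.

\bibitem{gao} W. D. Gao and D. J. Wang, {\it Additive Latin transversals
and group rings}, Israel J. Math. {\bf 140} (2004), 375--380.

\bibitem{hall} M. Hall, Jr., {\it A combinatorial problem on abelian
groups}, Proc. Amer. Math. Soc. {\bf 3} (1952), 584--587.

\bibitem{hn} Y. Hao and B. Ning, {\it A proof of the
Dasgupta--K\'arolyi--Serra--Szegedy conjecture}, preprint, 2026,
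arXiv:2612.04436.

\bibitem{ks} A. E. K\'ezdy and H. S. Snevily, {\it Distinct sums modulo
$n$ and tree embeddings}, Combin. Probab. Comput. {\bf 11} (2002),
35--42.

\bibitem{kneser} M. Kneser, {\it Absch\"atzung der asymptotischen Dichte
von Summenmengen}, Math. Z. {\bf 58} (1953), 459--484.

\bibitem{lovasz} L. Lov\'asz, {\it Matroids and Sperner's lemma},
European J. Combin. {\bf 1} (1980), 65--66.

\bibitem{mesh} R. Meshulam, {\it Domination numbers and homology}, J.
Combin. Theory Ser. A {\bf 102} (2003), 321--330.

\bibitem{mp} A. M\"uyesser and A. Pokrovskiy, {\it A random Hall-Paige
conjecture}, arXiv:2204.09666.

\bibitem{schrijver} A. Schrijver, {\it Theory of Linear and Integer
Programming}, Wiley, Chichester, 1986.

\bibitem{snevily} H. S. Snevily, {\it The Cayley addition table of
$\mathbb Z_n$}, Amer. Math. Monthly {\bf 106} (1999), 584--585.

\bibitem{sz} Z.-W. Sun and L. Zhao, {\it Exterior algebra and an
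extension of the Feng--Sun--Xiang theorem in $p$-groups}, preprint, 2026,
arXiv:2606.30506.

\bibitem{tv} T. Tao and V. H. Vu, {\it Additive Combinatorics}, Cambridge
University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
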